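\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ls}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Circular Voids under Electromigration]
{On the Stability Threshold for Circular Voids under Electromigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

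\subjclass[2020]{Primary 35R37, 35B35; Secondary 35K59, 35C07, 53E40}
\keywords{surface diffusion, electromigration, nonlinear stability, transition threshold,
maximal regularity, travelling waves}

\begin{abstract}
An insulating void in a planar conductor moves by surface diffusion and electromigration.
We prove that the translating circle is asymptotically stable for every field strength $\chi$,
and that the size of the smooth perturbations under which it stays nearly circular is of
exact order $\chi^{-4/3}$ as $\chi\to\infty$. After rescaling, the stability region has an
explicit limit, bounded by a quadratrix. For all large $\chi$ we also construct non--circular
voids that travel without change of shape.
\end{abstract}

\maketitle

\section{Introduction}

We study the motion of an insulating void in a current--carrying metal film, as described by
the moving boundary problem
\begin{equation}\label{Void}
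\begin{cases}
\Delta\Phi=0 &\text{in }\R^2\setminus\overline{\Omega(t)},\\
\partial_\nu\Phi=0 &\text{on }\Gamma(t),\\
\nabla\Phi\to(1,0) &\text{at infinity},\\
V=\partial_s^2(\kappa-\chi\Phi) &\text{on }\Gamma(t),\\
\Gamma(0)=\Gamma_0.
\end{cases}
\end{equation}
Here $\Omega(t)$ is the void, $\Gamma(t)$ its boundary, $s$ is arc length, and $V$ is the
velocity in the direction of the outer unit normal $\nu$. The curvature $\kappa$ equals $1$ on
the unit circle, and $\Phi$ is the electric potential. The area of the void is conserved, and we
normalize it to be $\pi$. The only parameter, $\chi>0$, compares the electron wind force with
capillarity. It is proportional to the applied field and to the physical area of the void.

Problem \eqref{Void} is a standard model for the failure of interconnects in integrated
circuits, see \cite{CRB01,Kr08,WSH96}. Ho \cite{Ho70} observed that it is solved by a circle
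translating with constant velocity, which is $(2\chi,0)$ in our units. Wang, Suo and Hao
\cite{WSH96} and Mahadevan and Bradley \cite{MB96} found this solution to be linearly stable,
however strong the field. Nevertheless, in the simulations of \cite{WSH96} and of Schimschak and
Krug \cite{SK98} the circle is destroyed by finite perturbations, and the amplitude needed
decreases as $\chi$ grows. This sensitivity has been attributed to the non--normality of the
linearization, see \cite{SK98} and the account in \cite{HKKV07}.
To our knowledge, neither the nonlinear stability nor the finite--amplitude instability has been
proved, and the dependence of the threshold on $\chi$ has not been derived. We settle these
three questions.

First, the circle attracts all $H^2$--small perturbations, at the rate $e^{-12t}$, for every
$\chi>0$. Our main result concerns large $\chi$. Let $f_2\in\C$ be the second Fourier coefficient
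of a smooth initial perturbation of size $O(\chi^{-4/3})$, in the conformal parameterization
\eqref{Conformal}, and set
\begin{equation}\label{Basin}
\gamma:=\frac13\int_0^\infty e^{-y^3/3}\,dy\approx0.4293,\qquad
\cB:=\{x+iy:\ |y|<\pi,\ x>-y\cot y\},
\end{equation}
where $y\cot y:=1$ for $y=0$. If $\gamma\chi^{4/3}f_2$ lies in $\cB$, then the curvature stays
within $O(\chi^{-1/3})$ of $1$ and the void converges to a circle. If $\gamma\chi^{4/3}f_2$ lies
outside $\overline{\cB}$, then the void loses convexity in bounded time, and its curvature reaches
values of both signs that are unbounded as $\chi\to\infty$. For an ellipse with axis ratio
$(1+\varepsilon)/(1-\varepsilon)$ whose major axis makes the angle $\omega\in(0,\pi/2]$ with the
field, the transition occurs at
\begin{equation}\label{Ellipse}
\varepsilon\sim\frac{\pi-2\omega}{\gamma\sin2\omega}\,\chi^{-4/3}.
\end{equation}
We do not follow the solution beyond the onset of large curvature. In particular, we do not
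prove that the void breaks up.

Our approach rests on the following structure. The linearization has one slow mode. It is
spread over all wave numbers up to $K=\chi^{1/3}$, and so it is concentrated on an arc of length
$1/K$ at the front of the void. Its quadratic self--interaction feeds back into its amplitude $A$.
The contribution of electromigration to this feedback cancels, and the contribution of
capillarity yields $\dot A\approx-12(A+\gamma\chi^{4/3}|A|^2)$. That linear amplification and
nonlinear feedback can combine to produce a threshold of power type was proposed for shear flows
by Trefethen, Trefethen, Reddy and Driscoll \cite{TTRD93}. The work here consists in justifying
the amplitude equation uniformly in $\chi$, for a quasilinear problem whose linear part contains
a large dispersive term that degenerates at the front and at the rear of the void.

The closest rigorous results we know of concern bubbles in Hele--Shaw cells and porous media.
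Ye and Tanveer \cite{YT11} prove the stability of a translating circular bubble for every positive
surface tension, and Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS23} treat Muskat
bubbles of low regularity. These are counterparts of our first result for a different law of
motion. Non--circular travelling Muskat bubbles are constructed in \cite{Mu26}.
Regarding \eqref{Void}, Cummings, Richardson and Ben Amar \cite{CRB01} give a complex variable
formulation and argue that travelling voids of finite area are circular. The non--existence of
other stationary shapes is also stated in \cite{HKKV07}. We show that, with capillarity present
as in \eqref{Void}, non--circular travelling voids do exist for all large $\chi$.

The paper is organized as follows. In Section~\ref{sec:WP} we rewrite \eqref{Void} as a
quasilinear parabolic equation and solve it locally. Section~\ref{sec:Stab} treats stability for
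fixed $\chi$. Section~\ref{sec:Threshold} contains the main result, Theorem~\ref{thm:Main}, and
its proof. Travelling voids are constructed in Section~\ref{sec:TW}.

\section{Well--Posedness of \eqref{Void}}\label{sec:WP}

We first fix notation. For a $2\pi$--periodic function $g=\sum g_ke^{ik\alpha}$ we write
$\langle g\rangle:=g_0$ and $\|g\|^2:=\sum|g_k|^2$. We set $\partial:=\partial_\alpha$,
$D:=-i\partial$ and
\[
\Pi g:=\sum_{k\ge2}g_ke^{ik\alpha},\qquad \cP g:=g_0+2\sum_{k\ge1}g_ke^{ik\alpha}.
\]
Let $\sH^l:=\Pi H^l(\R/2\pi\mathbb Z,\C)$, with norm $|f|_l:=\|D^lf\|$. Nonlinear maps on these
spaces are differentiated over $\R$.

Identify $\R^2$ with $\C$, and write the conformal map from $\{|\zeta|>1\}$ onto the exterior of
the void as
\begin{equation}\label{Conformal}
z=c+a\zeta(1+f),\qquad f=\sum_{k\ge2}f_k\zeta^{-k},\qquad c\in\C,\quad a>0.
\end{equation}
On the unit circle we put $\zeta=e^{-i\alpha}$. To first order, $\Re f$ is the normal
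displacement of $\Gamma$ from a circle. The area of the void is $\pi a^2(1-Q)$, so that
\[
z_\zeta=a(1+w),\quad w:=(1-D)f,\qquad a^{-2}=1-Q,\quad Q=Q(f):=\sum_{k\ge2}(k-1)|f_k|^2.
\]
We work in the open set $\cO:=\{f\in\sH^2:\|w\|_\infty<\eta\}$, where $\eta\le1/4$ is a small
absolute constant. For $f\in\cO$ we have $Q\le\|w\|^2<\eta^2$. Moreover, \eqref{Conformal} is
injective, because two points of $\{|\zeta|\ge1\}$ can be joined within this set by a path of
length at most $\pi/2$ times their distance.

Up to a constant, the potential is $\Phi=a\Re(\zeta+1/\zeta)$, which equals $2a\cos\alpha$ on
$\Gamma$. With $j:=|1+w|^{-1}$ the curvature is given by
\begin{equation}\label{Curvature}
a\kappa=j\Big(1-\Re\frac{Dw}{1+w}\Big).
\end{equation}
Since $\Re\big(\dot z/(\zeta z_\zeta)\big)=V/|z_\zeta|$, the law of motion reads
$\dot z=\chi\zeta z_\zeta\cP q$, where
\[
q:=\chi^{-1}(1-Q)^2S+(1-Q)W,\qquad S:=j^2\partial\big(j\partial(a\kappa)\big),
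\]
\[
W:=2j^2\partial(j\sin\alpha)=\tfrac43j^3\cos\alpha+\tfrac23\partial(j^3\sin\alpha).
\]
Comparing Fourier coefficients gives $\dot a=\chi aq_0$, $\dot c=2\chi aq_1$, and
\begin{equation}\label{Evol}
\dot f=\chi\cF(f),\quad f(0)=f^0,\qquad \cF(f):=\Pi\big((1+w)\cP q\big)-q_0f.
\end{equation}
As $\int_\Gamma\partial_s^2(\kappa-\chi\Phi)\,ds=0$, this vector field leaves $a^2(1-Q)$
stationary. In other words,
\begin{equation}\label{Area}
Q'(f)\cF(f)=2(1-Q)q_0,\qquad f\in\cO\cap\sH^4.
\end{equation}
Hence $a=(1-Q)^{-1/2}$ satisfies $\dot a=\chi aq_0$ along every solution of \eqref{Evol}, and
\eqref{Void} is reduced to \eqref{Evol}. The translating circle is $f=0$.

We next separate the linear terms. Write $j^3=1-3\Re w+J$, and let $S^{\rm nl}$ be $S$ minus its
linear part $-\partial^2\Re(w+Dw)$. Then $J$ and $S^{\rm nl}$ are finite sums of monomials
\begin{equation}\label{Monomials}
b(w)\,\partial^{i_1}w^*\cdots\partial^{i_p}w^*,\qquad p\ge2,\quad i_1+\dots+i_p\le3,
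\end{equation}
where $b$ is smooth on $\{|w|\le1/2\}$ and each $w^*$ is $w$ or $\bar w$. No derivatives occur in
$J$. Set
\begin{equation}\label{rn}
\begin{aligned}
r&:=q-2(1-Q)\cos\alpha,\\
n&:=\chi^{-1}(1-Q)^2S^{\rm nl}+(1-Q)\big(\tfrac43J\cos\alpha+\tfrac23\partial(J\sin\alpha)\big).
\end{aligned}
\end{equation}
The linear parts of $S$ and $W$ have mean zero. For $k\ge2$ their $k$th coefficients are
$\frac12k^2(k+1)w_k$ and $\frac12\big((k-2)w_{k+1}-(k+2)w_{k-1}\big)$, respectively. Taking into
account the term $w\cP(2\cos\alpha)=2e^{i\alpha}w$, we obtain $\cF(f)=-Lf+N(f)$ with
\begin{equation}\label{Linear}
\begin{gathered}
L:=\chi^{-1}\lambda+B,\qquad (\lambda f)_k:=\lambda_kf_k,\qquad (Bf)_k:=m_k(f_{k+1}-f_{k-1}),\\
\lambda_k:=k^2(k^2-1),\qquad m_k:=k(k-2),
\end{gathered}
\end{equation}
and
\begin{equation}\label{Nonlinear}
N(f)=2\Pi n+(w\cP r-r_0f)+QBf+(2Q-Q^2)\chi^{-1}\lambda f.
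\end{equation}

\begin{thm}\label{thm:WP}
Let $\eta$ be sufficiently small and let $\chi>0$.
\begin{itemize}
\item[{\bf(a)}] {\bf(Maximal Solutions)} For each $f^0\in\cO$, problem \eqref{Evol} has a unique
solution on a maximal interval $[0,t^+)$ with
\[
f\in H^1((0,T),\sH^0)\cap L_2((0,T),\sH^4)\cap C([0,T],\cO),\qquad T<t^+.
\]
If $t^+<\infty$, then $f(t)$ has no limit in $\cO$ as $t\to t^+$.
\item[{\bf(b)}] {\bf(Regular Solutions)} If $f^0$ is smooth and $|f^0|_5\le\eta$, then there is
$t^*\in(0,t^+]$ such that
\[
f\in C([0,t^*),\sH^4)\cap C^\infty((0,t^*),\sH^4),\qquad \dot f\in C([0,t^*),\sH^2),
\]
and such that $t^*=\infty$ whenever $\sup_{t<t^*}|f|_4<\infty$ and $\sup_{t<t^*}\|w\|_\infty<\eta$.
\end{itemize}
\end{thm}

\begin{proof}
We split the equation into a quasilinear principal part and singular terms of lower order, as is
done for the surface diffusion flow in \cite{LPW14} and \cite[Section 4]{LS20}. Let
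\[
\cA(f)h:=(1-Q)^2\big(\Pi((1+w)\cP\sigma)-\sigma_0f\big),\qquad \sigma:=j^4\Re\frac{D^4h}{1+w},
\]
and $\cG(f):=\chi\cF(f)+\cA(f)f$. The map $\cA:\cO\to\mathcal L(\sH^4,\sH^0)$ is smooth, and
$\cA(f)-D^4$ has norm $O(\eta)$. By perturbation, $\cA(f)$ has maximal $L_p$--regularity for
$p=2$ and $p=8$. The map $\cG$ contains at most two derivatives of $w$. By \eqref{Monomials} its
most singular terms are of the types $\partial w\,\partial^2w$ and $(\partial w)^3$. Since
$\|\partial w\|_\infty+\|\partial^2w\|\le C|f|_3$ and $\|w\|_\infty+\|\partial w\|\le C|f|_2$,
\begin{equation}\label{Structure}
\|\cG(f)-\cG(h)\|\le C(1+|f|_3+|h|_3)|f-h|_3+C(1+|f|_3^2+|h|_3^2)|f-h|_2
\end{equation}
on bounded subsets of $\cO$.

(a) We apply the theorem of Pr\"uss and Wilke \cite{PW17}, see also \cite[Theorem 1.2]{PSW18},
with $p=2$ and weight $\mu=1$. For the pair $(\sH^0,\sH^4)$ it gives local existence and
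uniqueness in the stated class for $\dot f+\cA(f)f=\cG(f)$, provided that $\cA$ is locally
Lipschitz on $\cO$, that $\cA(f^0)$ has maximal regularity, and that $\|\cG(f)-\cG(h)\|$ is
bounded by a sum of terms $C(1+|f|_3^\rho+|h|_3^\rho)|f-h|_l$ with $2\le l\le3$ and
$\rho+l\le4$. Both terms in \eqref{Structure} satisfy $\rho+l=4$. The last assertion follows by
restarting the solution at its limit.

(b) The trace space $\mathsf X:=(\sH^0,\sH^4)_{7/8,8}$ embeds into $\sH^3$, so $\cA$ and $\cG$
are smooth on $\cO\cap\mathsf X$. In this situation \cite[Theorems 5.1.1 and 5.2.1]{PS16}, with
$p=8$, provide a solution that is $C^\infty$ in $t>0$ with values in $\sH^4$, and whose existence
time is uniform on compact subsets of $\cO\cap\mathsf X$. It agrees with the solution from (a).
Let $t^*$ be its maximal time of existence. The criterion for $t^*=\infty$ holds because $\sH^4$
embeds compactly into $\mathsf X$. Finally, $\cA(f^0)-D^4$ has norm $O(\eta)$ in
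$\mathcal L(\sH^8,\sH^4)$. The same existence theorem for the pair $(\sH^4,\sH^8)$ shows that
$f$ is continuous in $\sH^7$, and hence $\dot f$ in $\sH^3$, near $t=0$.
\end{proof}

\section{Stability of the Circle}\label{sec:Stab}

We now fix $\chi$ and consider solutions that start near $f=0$. The next proposition expresses
the linear stability found in \cite{MB96,WSH96}. Let $\sH^l_\bullet:=\{u\in\sH^l:u_2=0\}$.

\begin{prop}\label{prop:Spectrum}
The operator $\chi L$ maps $\sH^4_\bullet$ into $\sH^0_\bullet$, and the spectrum of this
restriction lies in $\{\Re z\ge72\}$. There is a unique $\varphi\in\sH^4$ with
$\chi L\varphi=12\varphi$ and $\varphi_2=1$. Its coefficients are real, and the projection
$\cT f:=f-f_2\varphi$ commutes with $L$.
\end{prop}

\begin{proof}
Since $m_2=0$, we have $(\chi Lf)_2=12f_2$. For $u\in\sH^4_\bullet$ the contribution of $B$ to the
following sum telescopes, so that
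\begin{equation}\label{Basic}
\Re\sum_{k\ge3}\frac{(\chi Lu)_k\bar u_k}{m_k}=\sum_{k\ge3}\frac{\lambda_k|u_k|^2}{m_k}.
\end{equation}
As $\chi L$ is a lower order perturbation of $D^4$, it has compact resolvent, and the spectral
bound follows from $\lambda_k\ge\lambda_3=72$. In particular, $\chi L-12$ is invertible on
$\sH^0_\bullet$. This determines $\varphi-e^{2i\alpha}$, and the remaining statements follow.
\end{proof}

\begin{thm}\label{thm:Stab}
For every $\chi>0$ there are $\varepsilon_0,C>0$ such that each solution with
$|f^0|_2\le\varepsilon_0$ exists globally and satisfies $|f(t)|_2\le Ce^{-12t}|f^0|_2$.
Moreover, $c(t)-2\chi t$ converges as $t\to\infty$.
\end{thm}

\begin{proof}
From \eqref{Monomials}, \eqref{Nonlinear} and $|f|_3^2\le|f|_2|f|_4$ we get
$\|N(f)\|\le C|f|_2|f|_4$ for small $|f|_2$. Let $\ell(T)$ be the norm of $e^{7t}f$ in
$H^1((0,T),\sH^0)\cap L_2((0,T),\sH^4)\cap C([0,T],\sH^2)$. The operator $7-\chi L$ generates an
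exponentially stable analytic semigroup on a Hilbert space, so maximal $L_2$--regularity holds on
$\R_+$. Thus $\ell(T)\le C|f^0|_2+C\ell(T)^2$ as long as $\ell(T)$ is small. By continuity,
$\ell(T)\le2C|f^0|_2$ for all $T<t^+$, and Theorem~\ref{thm:WP}(a) gives $t^+=\infty$.

It follows that $e^{14t}N(f)$ has norm $O(|f^0|_2^2)$ in $L_2(\R_+,\sH^0)$. The asserted rate now
follows for $f_2$ from $\dot f_2=-12f_2+\chi N(f)_2$, and for $\cT f$ from maximal regularity of
$\chi L-12$ on $\sH^0_\bullet$. Lastly, $\dot c-2\chi=2\chi(aq_1-1)=O(|f|_4)$ is integrable.
\end{proof}

\section{The Stability Threshold}\label{sec:Threshold}

We come to the behavior for large $\chi$. Recall $\gamma$ and $\cB$ from \eqref{Basin}. We call
$f$ \textit{symmetric} if all $f_k$ are real. This means that the void has an axis of symmetry
parallel to the field. By uniqueness, symmetry is preserved by \eqref{Evol}.

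\begin{thm}\label{thm:Main}
There is an absolute constant $c_0>0$ with the following property. Let $M>0$ and let
$\cK\subset\C\setminus\partial\cB$ be compact. Then there are $\chi_0,C_0>0$ such that for
$\chi\ge\chi_0$ and each smooth initial value with
\[
|f^0|_6\le M\chi^{-4/3},\qquad Z_0:=\gamma\chi^{4/3}f^0_2\in\cK,
\]
the solution of \eqref{Evol} behaves as follows.
\begin{itemize}
\item[{\bf(a)}] {\bf(Stability)} If $Z_0\in\cB$, then it exists globally, $|f(t)|_2$ decays
exponentially, $c(t)-2\chi t$ converges, and
$\sup_{t\ge0}\|\kappa(t)-1\|_\infty\le C_0\chi^{-1/3}$.
\item[{\bf(b)}] {\bf(Instability)} If $Z_0\notin\cB$, then there is a time $T<t^+$ with
$T\le C_0$ such that
\[
\min\kappa(T)\le-c_0\chi^{1/9}\qquad\text{and}\qquad\max\kappa(T)\ge c_0\chi^{1/9}.
\]
\item[{\bf(c)}] {\bf(Symmetric Instability)} If $Z_0\notin\cB$ and $f^0$ is symmetric, then
{\rm(b)} holds with $\chi^{1/3}$ in place of $\chi^{1/9}$, and also
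$\|\arg(1+w(T))\|_\infty\ge c_0$.
\end{itemize}
\end{thm}

In polar coordinates, $\partial\cB$ is the quadratrix $|Z|=(\pi-\vartheta)/\sin\vartheta$, where
$\vartheta=|\arg Z|\in(0,\pi]$. Its point closest to the origin is $-1$. The ellipse described
before \eqref{Ellipse} corresponds to $f^0=\varepsilon e^{2i\omega}e^{2i\alpha}$, which proves
\eqref{Ellipse}. Since $|f|_6\ge64|f_2|$, with equality for ellipses, we also obtain the following
consequence.

\begin{cor}
Let $\varepsilon(\chi)$ be the supremum of all $\varepsilon$ such that every smooth $f^0$ with
$|f^0|_6\le\varepsilon$ gives rise to a global solution that remains convex and converges to a
translating circle. Then $\chi^{4/3}\varepsilon(\chi)\to64/\gamma$ as $\chi\to\infty$.
\end{cor}

\begin{remark}
{\bf(a)} The quantity $\arg(1+w)$ is the angle between the normal of $\Gamma$ and the normal of
the circle at corresponding points. Thus (c) describes a deformation of order one in $C^1$.

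\medskip
{\bf(b)} By Proposition~\ref{prop:Eigen} below, the mode $f_2\varphi$ changes the slope by an
amount of order $\chi^{2/3}|f_2|$ and the curvature by an amount of order $\chi|f_2|$. Linear
amplification alone would therefore suggest the larger thresholds $\chi^{-2/3}$ and $\chi^{-1}$.
\end{remark}

For the rest of the paper, $K:=\chi^{1/3}$ is large, and $\ls$ denotes an inequality up to an
absolute constant. Sums run over $k\ge2$ unless stated otherwise. With
$(\delta u)_k:=u_{k+1}-u_k$ for $k\ge2$, we equip $\sH^4$ and $\sH^0$ with the norms
\begin{align*}
\|u\|_X^2&:=K^{-1}\sum\big(1+(k/K)^8\big)|u_k|^2+K^{-1}\sum k^2\big(1+(k/K)^6\big)|(\delta u)_k|^2,\\
\|G\|_Y^2&:=K\sum(k^{-4}+K^{-4})|G_k|^2+K^{-1}\sum|(\delta G)_k|^2.
\end{align*}
The differences measure localization near $\alpha=0$. Note that
\begin{equation}\label{XY}
\|u\|_Y\ls K^{1/2}\|u\|\le K\|u\|_X.
\end{equation}

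\subsection{The Linear Problem}

For a real quadratic form $E$ we denote the associated symmetric bilinear form by
$E(\cdot,\cdot)$.

\begin{prop}\label{prop:Energy}
There is a quadratic form $E$ on $\sH^2_\bullet$, whose bilinear form extends to
$\sH^0_\bullet\times\sH^4_\bullet$, such that
\begin{gather}
E(Lu,u)\ge\|u\|_X^2,\qquad |E(G,u)|\ls\|G\|_Y\|u\|_X,\label{Coercive}\\
K^{-6}|u|_2^2\ls E(u)\ls|u|_2^2,\qquad E(u)\ls\|D^{-1}u\|^2+\|u\|_X^2\ls K\|u\|_X^2.\label{Esize}
\end{gather}
In particular, $\|u\|_X\ls\|Lu\|_Y$ for $u\in\sH^4_\bullet$.
\end{prop}

\begin{proof}
Put $v:=\delta u$ and define
\begin{align*}
E_1&:=\textstyle\sum_{k\ge3}|u_k|^2/m_k, & p_1&:=\textstyle K^{-3}\sum k^2|u_k|^2,\\
E_2&:=\textstyle K^{-6}\sum k^4|u_k|^2, & p_2&:=\textstyle K^{-9}\sum k^8|u_k|^2,\\
E_3&:=\textstyle-K^{-1}\sum k^{-1}\Re(u_{k+1}\bar u_k), & p_3&:=\textstyle K^{-1}\sum|u_k|^2,\\
E_4&:=\textstyle K^{-1}\sum k|v_k|^2, & p_4&:=\textstyle K^{-1}\sum k^2|v_k|^2,\\
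E_5&:=\textstyle K^{-4}\sum k^4|v_k|^2, & p_5&:=\textstyle K^{-7}\sum k^8|v_k|^2.
\end{align*}
Then $\|u\|_X^2=p_2+\dots+p_5$. We claim that
\begin{equation}\label{Triangular}
E_i(Lu,u)\ge\tfrac12p_i-C\sum_{l<i}p_l,\qquad i=1,\dots,5.
\end{equation}
All series below converge absolutely for $u\in\sH^4_\bullet$. The case $i=1$ follows from
\eqref{Basic}. For $i=2$, summation by parts gives
$|E_2(Bu,u)|\ls K^{-6}\sum k^5|u_k|^2\le(p_1p_2)^{1/2}$, and we use $\lambda_k\ge\frac34k^4$.

The form $E_3$ is a multiplier of Morawetz type. Let
\[
\mu_k:=\frac{m_k}2\Big(\frac1{k-1}+\frac1k\Big)=k-\frac32-\frac1{2(k-1)}.
\]
Discarding a nonnegative multiple of $|u_{k-1}-u_{k+1}|^2$ in each term, and using
$u_2=\mu_2=0$, we find
\begin{align*}
2KE_3(Bu,u)&=\sum_{k\ge3}m_k\Re\Big[(u_{k-1}-u_{k+1})\Big(\frac{\bar u_{k-1}}{k-1}+\frac{\bar u_{k+1}}k\Big)\Big]\\
&\ge\sum_{k\ge3}\mu_k\big(|u_{k-1}|^2-|u_{k+1}|^2\big)
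=\sum_{k\ge3}(\mu_{k+1}-\mu_{k-1})|u_k|^2\ge2Kp_3.
\end{align*}
In addition, $|E_3(\chi^{-1}\lambda u,u)|\ls K^{-4}\sum k^3|u_k|^2\le p_1+p_2$. This proves the
case $i=3$.

For the last two cases we use the identity
\[
(\delta Lu)_k=\big[m_{k+1}v_{k+1}-m_kv_{k-1}+(2k-1)v_k\big]+\chi^{-1}\lambda_kv_k
+\chi^{-1}(\lambda_{k+1}-\lambda_k)u_{k+1}.
\]
The bracket contributes to $KE_4(Lu,u)$ the amount
\[
\sum\big(k(2k-1)|v_k|^2-m_{k+1}\Re(v_{k+1}\bar v_k)\big)\ge\sum\big(k^2+\tfrac12\big)|v_k|^2,
\]
because $\frac12(m_k+m_{k+1})=k^2-k-\frac12$. After summation by parts, its contribution to
$E_5(Lu,u)$ is at most $CK^{-4}\sum k^5|v_k|^2\le C(p_4p_5)^{1/2}$ in modulus. The second term
contributes a nonnegative amount for $i=4$ and at least $\frac34p_5$ for $i=5$. The third term
contributes $O\big((p_2+p_3)^{1/2}p_i^{1/2}\big)$ in both cases. Young's inequality completes the
proof of \eqref{Triangular}.

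Let $E:=\sum C_iE_i$ with absolute constants $C_1\gg C_2\gg\dots\gg C_5\gg1$. Then
\eqref{Triangular} gives the first inequality in \eqref{Coercive}. The second follows term by term
from the Cauchy--Schwarz inequality, where for $E_3$ we use
$K^{-1/2}k^{-1}\le K^{1/2}k^{-2}+K^{-3/2}$. Since $|E_3|\ls E_1+E_2$, the form $E$ is comparable
to $E_1+E_2+E_4+E_5$, and \eqref{Esize} follows.
\end{proof}

\begin{prop}\label{prop:Eigen}
Let $\psi(x):=\exp\big(-(x^3+3x^2-20)/(6\chi)\big)$, and let $\psi$ also denote the element of
$\sH^4$ with coefficients $\psi(k)$. Then $\|\varphi-\psi\|_X\ls K^{-2}$ and
$\|\varphi\|_X\ls1$. Moreover, $E(\cT h)\ls|h|_2^2$, and
\begin{equation}\label{TG}
\begin{aligned}
\|\cT G\|_Y&\ls K^{1/2}\Big(\sum_{k\le K}\frac{|G_k-G_2|^2}{k^4}\Big)^{1/2}
+\frac{\|G\|+K\|\delta G\|}{K^{3/2}}+\frac{|G_2|}K\\
&\ls\|G\|_Y.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
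We have $\psi(2)=1$ and $2\chi\psi'=-(x^2+2x)\psi$, and $|\psi^{(l)}(x)|\ls K^{-l}e^{-x/K}$ for
$x\ge1$ and $l\le4$. As $\lambda_k-12=(k^2-4)(k^2+3)$, the $k$th coefficient of
$(L-12/\chi)\psi$ is the value at $x=k$ of
\[
3\chi^{-1}(x^2-4)\psi(x)+x(x-2)\big(\psi(x+1)-\psi(x-1)-2\psi'(x)\big).
\]
By Taylor's formula this function is $O(K^{-3}x^2e^{-x/K})$ and its derivative is
$O(K^{-3}(x+x^2/K)e^{-x/K})$. Hence $\|(L-12/\chi)\psi\|_Y\ls K^{-2}$. Since
$\varphi-\psi\in\sH^4_\bullet$, Proposition~\ref{prop:Energy} and \eqref{XY} give
$\|\varphi-\psi\|_X\ls K^{-2}+K^{-2}\|\varphi-\psi\|_X$, which proves the first assertion.

In particular, $\|\varphi-\psi\|\ls K^{-3/2}$. Therefore $\varphi$ inherits from $\psi$ the bounds
\[
\|\varphi\|_X+\sup_k|\varphi_k|\ls1,\qquad\|\delta\varphi\|\ls K^{-1/2},\qquad
\sum k^{-4}|1-\varphi_k|^2\ls K^{-3}.
\]
By \eqref{Esize} we get $E(\varphi-e^{2i\alpha})\ls1$, and hence $E(\cT h)\ls|h|_2^2$. The first
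inequality in \eqref{TG} follows on writing $(\cT G)_k=(G_k-G_2)+G_2(1-\varphi_k)$ for $k\le K$.
The second follows from $|G_2|\ls K^{-1/2}\|G\|_Y$.
\end{proof}

\subsection{The Nonlinear Terms}

We treat two settings at once. In the \textit{general setting} we put $\Lambda:=K^{1/2}$. In the
\textit{symmetric setting}, all elements of $\sH^4$ under consideration are symmetric, and
$\Lambda:=1$.

Let $d:=|e^{i\alpha}-1|$ and $\varpi:=1+Kd$. For periodic functions $g$ define
\[
[g]_i:=K^{1/2}\sum_{l=0}^iK^{-l}\|\varpi\,\partial^lg\|.
\]
From $\|F\|_\infty^2\ls\|F\|^2+\|F\|\|\partial F\|$, $|\partial\varpi|\le K$ and
$\|dg\|^2=\sum_{k\in\mathbb Z}|g_{k+1}-g_k|^2$ we obtain
\begin{equation}\label{Algebra}
\|\varpi g\|_\infty\ls[g]_1,\qquad[gh]_i\ls[g]_i[h]_1\quad(i=0,1),\qquad[w]_3\ls K^2\|f\|_X.
\end{equation}
In particular,
\begin{equation}\label{Sup}
\|w\|_\infty+K^{-1}\|\partial w\|_\infty\ls K^2\|f\|_X.
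\end{equation}
We also have $|Q'(f)h|\ls K^2\|f\|_X\|h\|_X$. Let $\BB:=\{f\in\sH^4:K^2\|f\|_X<\eta_1\}$, where the
absolute constant $\eta_1\le1$ is so small that $\|w\|_\infty\le\eta/2$ on $\BB$.

We say that a smooth map $f\mapsto g(f)$ on $\BB$ is of \textit{class $i$} if $g(0)=0$ and its
first and second derivatives are bounded, uniformly in $K$, with respect to the norms
$K^2\|\cdot\|_X$ and $[\,\cdot\,]_i$. For $i\in\{0,1\}$ and $i+l\le3$, the map $K^{-l}\partial^lw$
is of class $i$. By \eqref{Algebra} and \eqref{Sup}, these two classes are preserved under
multiplication by $b(w)$, $\cos\alpha$, $1-Q$, and by maps of class $1$. In a monomial
\eqref{Monomials} at most one factor carries more than one derivative. As $\chi=K^3$, we conclude
from \eqref{rn} that
\begin{itemize}
\item[{\bf(S1)}] $n$ is a finite sum of terms $gh$, with $g$ of class $0$ and $h$ of class $1$,
and of terms $\partial(gh\sin\alpha)$, with $g$ and $h$ of class $1$;
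\item[{\bf(S2)}] $r=r^\flat+\partial(r^\sharp\sin\alpha)$, with $r^\flat$ of class $0$ and
$r^\sharp$ of class $1$.
\end{itemize}

\begin{prop}\label{prop:Nonlinear}
In either setting, for $f\in\BB$ and $h\in\sH^4$,
\[
\|\cT N(f)\|_Y\ls\Lambda K^2\|f\|_X^2,\qquad\|\cT N'(f)h\|_Y\ls\Lambda K^2\|f\|_X\|h\|_X.
\]
\end{prop}

\begin{proof}
We estimate the terms of \eqref{Nonlinear} by bilinear inequalities. By the product rule, these
apply to $N'(f)h$ as well as to $N(f)$.

\medskip\noindent\underline{\bf Claim 1:} Let $F=gh$ with $[g]_0[h]_1\le1$, or
$F=\partial(gh\sin\alpha)$ with $[g]_1[h]_1\le1$. Then, for $k\ge1$,
\begin{equation}\label{Bilinear}
\|\varpi F\|\ls\frac1{K^{1/2}},\quad|F_0|\ls\frac1K,\quad|F_k-F_0|\ls\frac k{K^2},\quad
\Big|\frac{F_k+F_{-k}}2-F_0\Big|\ls\frac{k^2}{K^3}.
\end{equation}

\begin{proof}[Proof of Claim 1]
The first bound follows from \eqref{Algebra} and $|\sin\alpha|\le\varpi/K$. By the Cauchy--Schwarz
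inequality, $\langle d^{\,l}|gh|\rangle\ls K^{-1-l}$ for $l=0,1,2$. For a test function $\xi$, the
mean $\langle F\xi\rangle$ equals $\langle gh\,\xi\rangle$ or
$-\langle gh\sin\alpha\,\partial\xi\rangle$. We take $\xi=1$, $\xi=e^{-ik\alpha}-1$ and
$\xi=\cos k\alpha-1$. Then $|\xi|+|\sin\alpha\,\partial\xi|$ is bounded by a constant times $1$,
$kd$ and $k^2d^2$, respectively.
\end{proof}

We apply Claim 1 to the terms in (S1) and insert the result into \eqref{TG}. The first three
bounds in \eqref{Bilinear} give
$\|\cT\Pi n\|_Y\ls K^{-3/2}(K^2\|f\|_X)^2$. In the symmetric setting, $n$ and $n'(f)h$ are even
functions of $\alpha$. We may then use the fourth bound in the sum in \eqref{TG}, which replaces
$K^{-3/2}$ by $K^{-2}$. This is the required estimate for $2\Pi n$.

\medskip\noindent\underline{\bf Claim 2:} If $\|f\|_X\le1$, $w=(1-D)f$, and
$r=r^\flat+\partial(r^\sharp\sin\alpha)$ for any functions with
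$[r^\flat]_0+[r^\sharp]_1\le1$, then $\|w\cP r-r_0f\|_Y\ls1$.

\begin{proof}[Proof of Claim 2]
Let $y:=r^\sharp\sin\alpha$. Since $\|1/\varpi\|\ls K^{-1/2}$, we have
\[
\|r\|\ls K^{-1/2},\qquad\|y\|\ls K^{-3/2},\qquad|r_l|\ls K^{-1}+l|y_l|\quad(l\ge0).
\]
Thus $\|r_0f\|_Y\ls1$ by \eqref{XY}. For $G:=w\cP r$, \eqref{Algebra} gives
$\|G\|+K\|\delta G\|\ls K^{3/2}$. It remains to bound $K\sum_{k\le K}k^{-4}|G_k|^2$. Neither factor
of $G$ has negative frequencies, so
\[
\frac{|G_k|}{k^2}\le\frac2k\sum_{l=2}^k|f_l||r_{k-l}|\ls\frac1{Kk}\sum_{l=2}^k|f_l|+\|f\|\|y\|.
\]
By Hardy's inequality and $\|f\|\le K^{1/2}$, the $\ell_2$--norm of the right--hand side over
$k\le K$ is $O(K^{-1/2})$.
\end{proof}

Claim 2, (S2) and \eqref{TG} take care of the second term in \eqref{Nonlinear}. Finally,
$(Bf)_k=m_k\big((\delta f)_k+(\delta f)_{k-1}\big)$ and
$\|G\|_Y\ls K^{1/2}\|D^{-2}G\|+K^{-1/2}\|G\|$ imply
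$\|Bf\|_Y+\|\chi^{-1}\lambda f\|_Y\ls K\|f\|_X$. Together with the bound on $Q'$, this handles the
last two terms.
\end{proof}

\subsection{The Amplitude Equation}

We describe $f$ by the quantities
\[
A=A(f):=f_2-Q(f),\qquad u:=\cT f,\qquad U:=\|u\|_X,\qquad\varrho:=|f_2|+U.
\]
Then $\|f\|_X\ls\varrho$. If $K^2\varrho$ is small, then $f\in\BB$, $|A-f_2|\ls K^2\varrho^2$, and
$\varrho$ is comparable to $|A|+U$.

\begin{prop}\label{prop:Amplitude}
If $K^2\varrho$ is sufficiently small, then
\[
\chi A'(f)\cF(f)=-12A-12\gamma K^4|A|^2+R,
\]
where, in either setting,
\[
|\Re R|\ls K^3\varrho^2+K^4\varrho U+K^6\varrho^3,\qquad
|R|\ls K^3\varrho^2+\Lambda^2(K^4\varrho U+K^6\varrho^3).
\]
\end{prop}

\begin{proof}
By \eqref{Evol} and $w_2=-f_2$ we have $\cF(f)_2=2q_2-2q_0f_2$. With \eqref{Area} this gives
$A'(f)\cF(f)=2(q_2-q_0)-2q_0A$. Here $q_0=n_0$ and $2\chi q_2=-12(1-Q)^2f_2+2\chi n_2$, and
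$|n_0|\ls K^3\varrho^2$ by (S1) and \eqref{Bilinear}. Hence
\[
\chi A'(f)\cF(f)=-12A+2\chi(n_2-n_0)+O(K^2\varrho^2+K^6\varrho^3).
\]

Let $n^{(2)}$ be the quadratic term in the Taylor expansion of $n$ at $f=0$. We have
$\|f-A\varphi\|_X\ls U+K^2\varrho^2$. Thus each factor $g(f)$ in (S1) differs from
$g'(0)(A\varphi)$ by $O(K^2U+K^4\varrho^2)$ in the norm of its class. As $n$ is real,
$\Re n_2=\frac12(n_2+n_{-2})$. By \eqref{Bilinear} with $k=2$, replacing $n(f)$ by
$n^{(2)}(A\varphi)$ therefore changes the real part of $2\chi(n_2-n_0)$ by
$O(K^4\varrho U+K^6\varrho^3)$, and the imaginary part by at most $K$ times this amount. In the
symmetric setting all imaginary parts vanish.

The terms of $n^{(2)}(A\varphi)$ that carry the factor $A^2$ or $\bar A^2$ contain only
frequencies $|k|\ge3$. The remaining terms add up to $|A|^2$ times a real even function, because
$\varphi$ is symmetric. For $n^{(2)}(A\varphi)$ we thus have
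\[
2\chi(n_2-n_0)=-4\chi|A|^2\big\langle n^{(2)}(\varphi)\sin^2\alpha\big\rangle.
\]
Electromigration does not contribute to this mean, since for every function $J$
\[
\big(\tfrac43J\cos\alpha+\tfrac23\partial(J\sin\alpha)\big)\sin^2\alpha=\tfrac23\partial(J\sin^3\alpha).
\]
Let $\cQ(f)$ be the quadratic term of $\langle S\sin^2\alpha\rangle$. It remains to show that
\begin{equation}\label{Qvalue}
\cQ(\varphi)=3\gamma K^4+O(K^3).
\end{equation}
By \eqref{Bilinear}, $\cQ$ is a quadratic form of norm $O(K^4)$ with respect to $\|\cdot\|_X$. In
view of Proposition~\ref{prop:Eigen}, we may replace $\varphi$ by $\psi$ in \eqref{Qvalue}.

Put $g:=\Re\log(1+w)$ and $\sigma:=\sin^2\alpha$. Then $j=e^{-g}$, $a\kappa=e^{-g}(1-|D|g)$, and
$\langle S\sigma\rangle=-\langle\partial(a\kappa)\,j\partial(j^2\sigma)\rangle$. We expand
\[
a\kappa=1-(g+|D|g)+\big(\tfrac12g^2+g|D|g\big)+\cdots,\qquad
j\partial(j^2\sigma)=\sigma'-(3g\sigma'+2g'\sigma)+\cdots.
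\]
The quadratic term $-\frac12\Re w^2$ of $g$ has frequencies $|k|\ge4$, so it does not contribute
to $\cQ$. We may therefore put $g=\Re w$, and we obtain
\[
\cQ(f)=\big\langle\big(\tfrac12g^2+g|D|g\big)\sigma''\big\rangle
-\big\langle(g+|D|g)'(3g\sigma'+2g'\sigma)\big\rangle.
\]
Let $f$ be symmetric, so that $g_k=g_{-k}=\frac12(1-k)f_k$ is real for $k\ge2$. The nonzero
coefficients of $\sigma$ are $\sigma_0=\frac12$ and $\sigma_{\pm2}=-\frac14$. With
$b_k:=k^3+4k^2+12k+12$ we get
\begin{align*}
\cQ(f)&=2\sum_{k,l\ge2}\Big(k(k+1)(l-3k)-\big(k+\tfrac12\big)(l-k)^2\Big)\sigma_{l-k}\,g_kg_l\\
&=2\sum\big(b_kg_kg_{k+2}-k^2(k+1)g_k^2\big)\\
&=\sum\big((20k+8)g_k^2-b_k(g_{k+2}-g_k)^2\big)-b_0g_2^2-b_1g_3^2,
\end{align*}
where the last step uses $b_k+b_{k-2}-2k^2(k+1)=20k+8$. For $f=\psi$ and $y=k/K$ we have
\begin{align*}
g_k&=-\tfrac12Kye^{-y^3/6}+O(e^{-y}),\\
g_{k+2}-g_k&=-\big(1-\tfrac12y^3\big)e^{-y^3/6}+O(K^{-1}e^{-y}).
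\end{align*}
Comparing the Riemann sum with the integral yields
\[
\cQ(\psi)=K^4\int_0^\infty y^3\Big(5-\big(1-\tfrac12y^3\big)^2\Big)e^{-y^3/3}\,dy+O(K^3).
\]
The moments $I_p:=\int_0^\infty y^pe^{-y^3/3}dy$ satisfy $I_{p+3}=(p+1)I_p$. Hence the integral
equals $4I_3+I_6-\frac14I_9=(4+4-7)I_0=3\gamma$. This proves \eqref{Qvalue}.
\end{proof}

Proposition~\ref{prop:Amplitude} leads us to compare $Z:=\gamma K^4A$ with the solution of
\begin{equation}\label{ODE}
\frac{d\hat Z}{dt}=-12\big(\hat Z+|\hat Z|^2\big),\qquad\hat Z(0)=Z_0=x_0+iy_0.
\end{equation}
The substitution $\hat Z=e^{-12t}(x(\tau)+iy_0)$, $\tau=1-e^{-12t}$, turns \eqref{ODE} into
$dx/d\tau=-(x^2+y_0^2)$. The solution of this equation tends to $-\infty$ at
\[
\tau^*=\int_{-\infty}^{x_0}\frac{dx}{x^2+y_0^2}
\]
if $\tau^*$ is finite, and it is bounded otherwise. For $y_0\ne0$ we have
$x_0=-y_0\cot(y_0\tau^*)$ and $|y_0|\tau^*<\pi$. Thus $\tau^*>1$ on $\cB$ and $\tau^*<1$ outside
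$\overline\cB$. In the first case $\hat Z(t)\to0$ as $t\to\infty$. In the second case
$\Re\hat Z\to-\infty$ in finite time.

\subsection{Proof of Theorem~\ref{thm:Main}}

We work in the general setting for (a) and (b), and in the symmetric setting for (c). Let
$\theta\in(0,1)$ be a small absolute constant, to be fixed in the course of the proof, and let
$\chi$ be large depending on $\theta$, $M$ and $\cK$. Put $\varepsilon:=|f^0|_6\le MK^{-4}$ and
\[
P_*:=\theta\Lambda^{-4/3}K^{-2},\qquad T_*:=\sup\{T<t^*:\varrho<P_*\text{ on }[0,T]\}.
\]
Since $\varrho(0)\ls\varepsilon$, we have $T_*>0$. By Theorem~\ref{thm:WP}(b), either
$T_*=\infty$, or $T_*<t^*$ and $\varrho(T_*)=P_*$.

On $(0,T_*)$ we have
\[
\dot u+\chi Lu=\chi\cT N(f),\qquad\ddot u+\chi L\dot u=\chi\cT N'(f)\dot f.
\]
Let $U_1:=\|\dot u\|_X$. From $\dot f_2=\dot A+Q'(f)\dot f$ we get
$\|\dot f\|_X\ls|\dot A|+U_1$. We pair the two equations with $u$ and $\dot u$ by means of $E$,
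and apply Propositions~\ref{prop:Energy} and \ref{prop:Nonlinear}. Since
$\Lambda K^2\varrho\le\theta$, the terms involving $U$ and $U_1$ on the right can be absorbed.
With an absolute constant $c_1>0$ we arrive at
\begin{align}
\tfrac d{dt}E(u)+c_1K^2E(u)+\tfrac12K^3U^2&\ls\Lambda^2K^7|A|^4,\label{E1}\\
\tfrac d{dt}E(\dot u)+c_1K^2E(\dot u)+\tfrac12K^3U_1^2&\ls\Lambda^2K^7\varrho^2|\dot A|^2.\label{E2}
\end{align}
Moreover, $|\cF(f^0)|_2\ls\varepsilon$. Propositions~\ref{prop:Eigen} and \ref{prop:Amplitude}
therefore give
\begin{equation}\label{Data}
E(u(0))\ls\varepsilon^2,\qquad E(\dot u(0))\ls K^6\varepsilon^2,\qquad
|\dot A|\ls\varrho+\Lambda^2K^4\varrho^2\ls\Lambda^{2/3}K^2\varrho.
\end{equation}

\medskip\noindent\underline{\bf Claim 1:} Let $T\le T_*$ be finite and $P:=\sup_{[0,T]}\varrho$.
Then
\[
\sup_{[0,T]}U\ls\theta P+\varepsilon\qquad\text{and}\qquad P\ls\sup_{[0,T]}|A|+\varepsilon.
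\]

\begin{proof}[Proof of Claim 1]
Let $\beta:=\Lambda K^2P\le\theta\Lambda^{-1/3}$. By \eqref{E1}--\eqref{Data} we have, on $[0,T]$,
\[
E(u)\ls\varepsilon^2+K\beta^2P^2,\qquad E(\dot u)\ls K^6\varepsilon^2+\Lambda^{4/3}K^5\beta^2P^2.
\]
Given $t\le T$, we integrate \eqref{E1} and \eqref{E2} over $I:=[t-K^{-2},t]\cap[0,T]$ and obtain
\[
K\|U\|_{L_2(I)}\ls K^{-1/2}\varepsilon+\beta P,\qquad
K^{-1}\|U_1\|_{L_2(I)}\ls K^{1/2}\varepsilon+\Lambda^{2/3}\beta P.
\]
The interval $I$ contains $0$ or has length $K^{-2}$. Consequently,
\begin{align*}
U(t)^2&\le U(0)^2+K^2\|U\|_{L_2(I)}^2+2\|U\|_{L_2(I)}\|U_1\|_{L_2(I)}\\
&\ls\varepsilon^2+K^{1/2}\varepsilon\beta P+\Lambda^{2/3}\beta^2P^2
\le\varepsilon^2+(K^3\varepsilon+\theta^2)P^2.
\end{align*}
As $K^3\varepsilon\le M/K\le\theta^2$, the first estimate follows. The second is a consequence of
the first and of $\varrho\ls|A|+U$, if $\theta$ is small.
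\end{proof}

\medskip\noindent\underline{\bf Claim 2:} Suppose that $|\hat Z|\le M_1$ on $[0,T_1]$, where
$T_1,M_1>0$ do not depend on $\chi$. Then $T_*>T_1$ for large $\chi$, and
\[
\sup_{[0,T_1]}|Z-\hat Z|=O(K^{-1/2}),\qquad E(u(T_1))=O(K^{-10}),
\]
with constants depending only on $M$, $M_1$ and $T_1$.

\begin{proof}[Proof of Claim 2]
We have $Z(0)=Z_0+O(K^{-4})$. Let $T\le\min\{T_1,T_*\}$ be maximal such that $|Z|\le M_1+1$ on
$[0,T]$. By Claim 1, $\varrho=O(K^{-4})$ on $[0,T]$, so $T<T_*$. Integrating \eqref{E1} gives
$\int_0^TU^2\,dt=O(K^{-11})$. Proposition~\ref{prop:Amplitude} now shows that
\[
K^4\int_0^T|R|\,dt=O(K^{-1})+O(K^5)\int_0^TU\,dt=O(K^{-1/2}).
\]
Since $\dot Z=-12(Z+|Z|^2)+\gamma K^4R$, Gronwall's inequality yields $|Z-\hat Z|=O(K^{-1/2})$ on
$[0,T]$. Hence $T=T_1$. The bound on $E(u(T_1))$ follows from \eqref{E1}.
\end{proof}

By compactness, we may assume from now on that $Z_0$ ranges over a small neighborhood of a point
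of $\cK$. The numbers $T_1$ and $M_1$ below can then be chosen independently of $Z_0$.

\medskip\noindent\underline{\bf Claim 3:} If $Z_0\in\cB$, then assertion (a) holds.

\begin{proof}[Proof of Claim 3]
Let $\Theta:=|A|^2+E(u)$, and let $\eta_2>0$ be a small absolute constant. As long as $t<T_*$ and
$K^4|A|\le\eta_2$, Proposition~\ref{prop:Amplitude} gives
$|A||R|\ls K^{-1}|A|^2+K|A|U+KU^2$, and therefore
\[
\tfrac d{dt}|A|^2\le-20|A|^2+CK^2U^2.
\]
The right--hand side of \eqref{E1} is at most $C\eta_2^2|A|^2$. Adding the two inequalities, we
find $\dot\Theta\le-\Theta$.

Choose $T_1$ with $|\hat Z(T_1)|\le\gamma\eta_2/2$. By Claim 2, $K^8\Theta(T_1)<\eta_2^2$. Hence
$K^4|A|<\eta_2$ on $[T_1,T_*)$, and $\Theta$ decays exponentially there. Claims 1 and 2 give
$\varrho=O(K^{-4})$ on $[0,T_*)$, so that $T_*=\infty$. By \eqref{Curvature} and \eqref{Sup},
$\|\kappa-1\|_\infty\ls K^3\varrho=O(K^{-1})$. As $t\to\infty$ we have $A\to0$, and
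$|u|_2\to0$ by \eqref{Esize}. Since $|f_2-A|=Q\ls K^2|f_2|^2+|u|_2^2$ and $K^2|f_2|$ is small,
also $f_2\to0$. Thus Theorem~\ref{thm:Stab} applies from some time on.
\end{proof}

\medskip\noindent\underline{\bf Claim 4:} If $Z_0\notin\cB$, then $T_*$ is bounded independently
of $\chi$.

\begin{proof}[Proof of Claim 4]
For small $\theta$, Proposition~\ref{prop:Amplitude} and Young's inequality give
$|\Re R|\le3\gamma K^4|A|^2+C_*K^4U^2$ on $[0,T_*)$, with an absolute constant $C_*$. This time
let
\[
\Theta:=-\Re A-2C_*KE(u)\le|A|.
\]
We use \eqref{E1} and $\Lambda^2K^8|A|^4\ls\theta^2K^4|A|^2$. For small $\theta$ we obtain
\[
\dot\Theta\ge-12|A|+6\gamma K^4|A|^2.
\]
Hence $\dot\Theta\ge3\gamma K^4\Theta^2$ whenever $\gamma K^4\Theta\ge4$. Choose $T_1>0$ with
$\Re\hat Z(T_1)<-5$. Then $\gamma K^4\Theta(T_1)>4$ by Claim 2. Since $\Theta$ is bounded on
$[0,T_*)$, the differential inequality forces $T_*\le T_1+\frac1{12}$.
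\end{proof}

It remains to describe the curve at the time $T=T_*$ of Claim 4. There $\varrho=P_*$, and
$\varepsilon\le\theta P_*$ for large $\chi$. By Claim 1 and Proposition~\ref{prop:Eigen},
\[
|f_2|\ge P_*/2,\qquad\|f-f_2\psi\|_X\ls\theta P_*.
\]
By \eqref{Curvature} and \eqref{Sup}, we have $\kappa=-\Re Dw+O(1+\theta K^3P_*)$ and
$\arg(1+w)=\Im w+O(\theta K^2P_*)$. Note that $K^3P_*\ge\theta K^{1/3}$ tends to infinity. Let
\[
\Psi(x):=\int_0^\infty y\,e^{-y^3/6+ixy}\,dy.
\]
Passing from Riemann sums to integrals, we find at $\alpha=x/K$ that
\begin{equation}\label{Profile}
\begin{aligned}
\kappa&=K^3\big(\Im(f_2\Psi'(x))+O(\theta P_*)\big),\\
\arg(1+w)&=-K^2\big(\Im(f_2\Psi(x))+O(\theta P_*)\big).
\end{aligned}
\end{equation}
This holds with absolute constants, for $x$ in any fixed bounded interval and large $\chi$.

For $|\xi|=1$, the function $\Im(\xi\Psi)$ tends to zero at $\pm\infty$, and it does not vanish
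identically, by uniqueness of the Fourier transform. Hence its derivative takes both signs. By
compactness there are absolute constants $x_1,c_2>0$ such that each of the functions
$|\Im(\xi\Psi)|$ and $\pm\Im(\xi\Psi')$ exceeds $c_2$ somewhere in $[-x_1,x_1]$, for all
$|\xi|=1$. We now fix $\theta$ so small that, in addition to the earlier requirements, the errors
in \eqref{Profile} are less than $c_2P_*/4$. In the general setting $K^3P_*=\theta\chi^{1/9}$. In
the symmetric setting $K^3P_*=\theta\chi^{1/3}$ and $K^2P_*=\theta$. This proves (b) and (c) with
$c_0=c_2\theta/4$. \qed

\section{Non--Circular Travelling Voids}\label{sec:TW}

Besides the origin, equation \eqref{ODE} has the equilibrium $\hat Z=-1$. As a second application
of the estimates above, we show that it corresponds to an exact solution of \eqref{Void}.

\begin{thm}\label{thm:TW}
For all sufficiently large $\chi$ there is a symmetric $f\in\cO\cap\sH^4$ with $\cF(f)=0$ and
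\[
\gamma\chi^{4/3}f_2=-1+O(\chi^{-1/3}),\qquad\|f-f_2\varphi\|_X=O(\chi^{-2}).
\]
The corresponding void is strictly convex, is not a disk, and translates parallel to the field
with constant velocity.
\end{thm}

\begin{proof}
We work in the symmetric setting. For real $x$ with $|x|\le2/(\gamma K^4)$ consider the map
$u\mapsto L^{-1}\cT N(x\varphi+u)$ on the set of symmetric $u\in\sH^4_\bullet$ with
$\|u\|_X\le K^{-4}$. By Propositions~\ref{prop:Spectrum}, \ref{prop:Energy} and
\ref{prop:Nonlinear}, its values have norm $O(K^{-6})$ and its Lipschitz constant is $O(K^{-2})$.
It therefore has a fixed point $u(x)$, which depends continuously on $x$.

For $f=x\varphi+u(x)$ we have $\cT\cF(f)=0$, that is, $\cF(f)=\beta(x)\varphi$ with a continuous
real function $\beta$. Since $A'(f)\varphi=1+O(K^{-2})$, Proposition~\ref{prop:Amplitude} gives
\[
\chi\beta(x)\big(1+O(K^{-2})\big)=-12x(1+\gamma K^4x)+O(K^{-5}).
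\]
If $C$ is a large absolute constant, $\beta$ has opposite signs at the two points
$x=-(1\pm C/K)/(\gamma K^4)$. At a zero between them, $\cF(f)=0$. The velocity
$\dot c=2\chi aq_1$ is then constant, and it is real because $q$ is even. The void is not a disk
since $f_2\ne0$, and it is strictly convex since $\|\kappa-1\|_\infty\ls K^3\|f\|_X\ls K^{-1}$.
\end{proof}

\end{document}
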